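\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\eu{{\rm e}}
\newcommand\HH{{\rm H}}
\newcommand\II{{\rm I}}
\newcommand\DD{{\cal D}}

\title{\bf A short proof of the Stein deficit bound \\ for the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ledoux, Nourdin and Peccati bounded from below the deficit in the Gaussian logarithmic Sobolev
inequality by the fourth power of a Stein functional. We obtain their theorem from one dilation
and the Cauchy-Schwarz inequality, and its refined form, with the same constant, by using
Bessel's inequality in place of Cauchy-Schwarz. A second short argument shows that their main
inequality holds without its covariance hypothesis.
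\end{abstract}

\section{Introduction and main results} \label{sec.1}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $d\mu = f d\gamma$ be a
probability measure with a smooth density $f$. Gross's logarithmic Sobolev inequality \cite{G75}
compares the relative entropy and the Fisher information of $f$:
\begin{equation} \label{eq.logsob}
\HH(f) \, = \, \int_{\R^n} f \log f \, d\gamma
 \, \leq \, \frac12 \int_{\R^n} \frac{|\nabla f|^2}{f} \, d\gamma \, = \, \frac12 \, \II(f).
\end{equation}
Equality holds exactly when $\mu$ is a translate of $\gamma$ \cite{C91}. The stability problem
asks how the deficit
$$
\delta(f) \, = \, \frac12 \, \II(f) - \HH(f)
$$
controls the distance to such a translate. As usual $\HH(f)$ is assumed finite, so that $\mu$ has
a second moment. We may also assume that $\II(f) < \infty$, the deficit being infinite otherwise.
Write $b$ for the barycenter of $\mu$, $\Gamma$ for its covariance matrix, and
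$d\mu_b = f_b \, d\gamma$ for its image under $x \mapsto x-b$.

M.~Ledoux, I.~Nourdin and G.~Peccati \cite{LNP17} measure this distance by the failure of
Gaussian integration by parts. They set
$$
\DD(\mu,\gamma) \, = \, \sup_{\varphi \in {\cal B}}
   \bigg| \int_{\R^n} \big[ x\varphi - \nabla\varphi \big] d\mu \bigg| ,
$$
where ${\cal B}$ consists of the smooth $\varphi : \R^n \to \R$ such that $|\varphi|$,
$|\nabla\varphi|$ and $|{\rm Hess}(\varphi)|$ are at most $1$ (norms are Euclidean or
Hilbert-Schmidt). Their main result \cite[Theorem~1]{LNP17} is that, if $\Gamma \leq {\rm Id}$,
\begin{equation} \label{eq.lnp}
\delta(f) \, \geq \, \frac{1}{64 (1 + \II(f_b))^2} \, \DD(\mu_b,\gamma)^4 .
\end{equation}
Their proof starts from the Bakry-\'Emery formula for $\delta(f)$ along the Ornstein-Uhlenbeck
semigroup
$$
P_t \psi(x) \, = \, \int_{\R^n} \psi\big( \eu^{-t}x + \sqrt{1-\eu^{-2t}} \, y \big) d\gamma(y),
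\quad t \geq 0,
$$
and expresses ${\rm Hess}(\log P_t f)$ through a conditional covariance matrix. This leads to a
bound for test functions which are resolvents of the semigroup. A further $\Gamma_2$ computation
transfers the bound to the class ${\cal B}$.

The purpose of this note is to prove \eqref{eq.lnp} without these steps, from \eqref{eq.logsob}
alone. The constant improves at the same time.

\begin{theorem} \label{thm.1}
If $\Gamma \leq {\rm Id}$, then
$$
\delta(f) \, \geq \, \frac{1}{4 (1 + \II(f_b))} \, \DD(\mu_b,\gamma)^4 .
$$
In particular, \eqref{eq.lnp} holds.
\end{theorem}

The bound for resolvents is the more precise form of the main result of \cite{LNP17}, where it
is Theorem~7, and we recover it as well. Define $\widetilde\DD(\mu,\gamma)$ like $\DD(\mu,\gamma)$,
with ${\cal B}$ replaced by the class of functions
\begin{equation} \label{eq.resolvent}
\varphi \, = \, 4 \int_0^\infty \eu^{-4t} P_t\psi \, dt, \qquad \psi \in C^1, \quad
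 \sup_{t \geq 0} \int_{\R^n} \psi^2 \, P_t f \, d\gamma \, \leq \, 1 .
\end{equation}

\begin{theorem} \label{thm.2}
If $\Gamma \leq {\rm Id}$, then
$$
\delta(f) \, \geq \, \frac14 \, \widetilde\DD(\mu_b,\gamma)^4 .
$$
\end{theorem}

Both proofs use the well-known fact that \eqref{eq.logsob} improves under scaling \cite{C91}.
Homotheties give the dimensional bounds on the deficit of \cite{BGRS14}. The closest work to
ours is that of R.~Eldan, J.~Lehec and Y.~Shenfeld \cite{ELS20}. They optimize over all positive
definite matrices to reach a determinantal inequality of A.~Dembo \cite{D90}. By a comparison of
eigenvalues, they deduce \cite[Corollary~2]{ELS20} that if $\mu$ is centered and
$\Gamma \leq {\rm Id}$, then $2\delta(f) \geq \sum_i \theta(\beta_i)$. Here the $\beta_i$ are the
eigenvalues of the Fisher information matrix of $f$ and
$$
\theta(r) \, = \, r - \log(1+r).
$$
Theorem~\ref{thm.1} could be derived from this corollary by the Cauchy-Schwarz inequality,
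although we have not seen this recorded. Our dilation is the rank-one case of their argument,
and we claim no novelty for it. The simplification is that each test function selects a single
direction, so that one real number replaces the matrices and their spectra.
For $\widetilde\DD$, the same corollary and Cauchy-Schwarz give only the lower bound
$\frac12 \theta(\widetilde\DD^2)$, which is smaller than $\frac14 \widetilde\DD^4$. We close this
gap with one orthogonality relation, borrowed from the proof of the Blachman-Stam inequality
\cite{S59,B65}.

The authors of \cite{LNP17} regard the condition $\Gamma \leq {\rm Id}$ as a defect of their
theorem. They dispense with it at the price of an additive error or of a non-explicit constant.
Our last result, proved by a different argument, shows that it may simply be deleted from
\eqref{eq.lnp}.

\begin{theorem} \label{thm.3}
With no condition on $\Gamma$,
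$$
\delta(f) \, \geq \, \frac{1}{34 (1+\II(f_b))^2} \bigg( \int_{\R^n} |\nabla f_b| \, d\gamma \bigg)^4
 \, \geq \, \frac{1}{34 (1+\II(f_b))^2} \, \DD(\mu_b,\gamma)^4 .
$$
\end{theorem}

In dimension one and under a second moment bound, E.~Indrei and D.~Kim \cite{IK21} control
$\int |\nabla f_b| \, d\gamma$ by the deficit through optimal transport. A much deeper result,
which we do not use, is the dimension free quadratic stability of $\sqrt f$ in
${\rm L}^2(\gamma)$ \cite{DEFFL}.

\medskip

Sections~\ref{sec.2} and~\ref{sec.3} contain the proofs of Theorems~\ref{thm.1} and~\ref{thm.2}.
Section~\ref{sec.2} alone is a complete proof of \eqref{eq.lnp}. Theorem~\ref{thm.3} is
established in Section~\ref{sec.4}.

\section{Proof of Theorem~\ref{thm.1}} \label{sec.2}

Let $X$ be a random vector with law $\mu$, let $p$ be its Lebesgue density, and consider the
square integrable vectors
$$
S \, = \, -\nabla \log p \, (X), \qquad V \, = \, \nabla \log f \, (X) \, = \, X - S .
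$$
Integration by parts gives $\E(S \, h(X)) = \E(\nabla h(X))$ for every $C^1$ function
$h \in {\rm L}^2(\mu)$ with $|\nabla h| \in {\rm L}^1(\mu)$, since $hp$ and $\nabla(hp)$ are then
integrable. Thus $\E(S) = 0$, $\E(S \otimes X) = {\rm Id}$ and, for such $h$,
\begin{equation} \label{eq.stein}
\int_{\R^n} \big[ x h - \nabla h \big] d\mu \, = \, \E\big( V h(X) \big).
\end{equation}
Moreover $\II(f) = \E(|V|^2) = \E(|X|^2) - 2n + \E(|S|^2)$ and
$\log f = \log p + \frac12 |x|^2 + \frac n2 \log(2\pi)$. The second moment therefore cancels in
the deficit:
\begin{equation} \label{eq.euclid}
\delta(f) \, = \, \frac12 \, \E\big(|S|^2\big) - \int_{\R^n} p \log p \, dx
   - \frac n2 \log(2\pi \eu^2).
\end{equation}
This expression is invariant under translations, so we assume in the rest of the note that $b=0$.

Fix a unit vector $\alpha$ and set $r = \E((\alpha \cdot S)^2) - 1$. Since
$\Gamma \leq {\rm Id}$,
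\begin{equation} \label{eq.variance}
\E\big( (\alpha \cdot V)^2 \big) \, = \, \Gamma\alpha \cdot \alpha - 2 + (1+r) \, \leq \, r ,
\end{equation}
and in particular $r \geq 0$. Now stretch $X$ by the factor $\sqrt{1+r}$ in the direction
$\alpha$, leaving the orthogonal directions unchanged. The component $\alpha \cdot S$ is divided
by $\sqrt{1+r}$, so $\E(|S|^2)$ decreases by $r$, while $\int p \log p \, dx$ decreases by
$\frac12 \log(1+r)$. By \eqref{eq.euclid}, the new law has deficit
$\delta(f) - \frac12 \theta(r)$. This is non-negative by \eqref{eq.logsob}, that is,
\begin{equation} \label{eq.dilation}
\theta(r) \, \leq \, 2 \delta(f).
\end{equation}

Given $\varphi \in {\cal B}$, write $\E(V\varphi(X)) = a \alpha$ with $a \geq 0$ and
$|\alpha| = 1$. By Cauchy-Schwarz, $a^2 \leq \E((\alpha \cdot V)^2)$, so that $a^2 \leq r$ and
$a^2 \leq \II(f)$. Hence
$$
2\delta(f) \, \geq \, \theta(r) \, \geq \, \int_0^{a^2} \frac{s}{1+s} \, ds
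  \, \geq \, \frac{a^4}{2(1+\II(f))} \, .
$$
In view of \eqref{eq.stein}, taking the supremum over $\varphi$ proves the theorem. \qed

\section{Proof of Theorem~\ref{thm.2}} \label{sec.3}

Let $N$ have law $\gamma$ and be independent of $X$. The vector
$X_t = \eu^{-t} X + \sqrt{1-\eu^{-2t}} \, N$ has law $P_t f \, d\gamma$, so the constraint in
\eqref{eq.resolvent} reads $\E(\psi(X_t)^2) \leq 1$ for all $t$. For functions of $X_t$, the
Cauchy-Schwarz step above can be sharpened. We keep the notation $\alpha$ and $r$.

\begin{lemma} \label{lem.bessel}
Let $t \geq 0$ and $u = 1-\eu^{-2t}$. If $\E(\psi(X_t)^2) \leq 1$, then
$$
\big[ \E\big( \alpha \cdot V \, \psi(X_t) \big) \big]^2 \, \leq \, \frac{r}{1+ur} \, .
$$
\end{lemma}

\begin{proof}
Set $W = \alpha \cdot (\sqrt u \, S - \eu^{-t} N)$. For $h$ smooth with compact support,
integration by parts in $X$ and in $N$ gives
$$
\sqrt u \; \E\big( S \, h(X_t) \big) \, = \, \eu^{-t} \sqrt u \; \E\big( \nabla h(X_t) \big)
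   \, = \, \eu^{-t} \, \E\big( N \, h(X_t) \big).
$$
By density, $W$ is orthogonal to every square integrable function of $X_t$. Furthermore
$\E(W^2) = 1+ur$ and $\E(W \, \alpha \cdot V) = -\sqrt u \, r$. Bessel's inequality for the
orthogonal pair $\psi(X_t)$, $W$, followed by \eqref{eq.variance}, yields
$$
\big[ \E\big( \alpha \cdot V \, \psi(X_t) \big) \big]^2 + \frac{u r^2}{1+ur}
  \, \leq \, \E\big( (\alpha \cdot V)^2 \big) \, \leq \, r ,
$$
which is the claim.
\end{proof}

Let $\varphi$ and $\psi$ be as in \eqref{eq.resolvent}. We first check integrability. By Fatou's
lemma $\psi \in {\rm L}^2(\gamma)$, so $P_t\psi$ is smooth for $t>0$. Differentiating the Gaussian
kernel and applying Cauchy-Schwarz gives the standard bound
\begin{equation} \label{eq.gradient}
|\nabla P_t \psi|^2 \, \leq \, \lambda_t^2 \, P_t(\psi^2), \qquad
   \lambda_t \, = \, (\eu^{2t}-1)^{-1/2}.
\end{equation}
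The norms of $P_t\psi$ and $\nabla P_t\psi$ in ${\rm L}^2(\mu)$ are thus at most $1$ and
$\lambda_t$. We may therefore apply \eqref{eq.stein} to $P_t\psi$ and integrate in $t$:
$$
\int_{\R^n} \big[ x\varphi - \nabla\varphi \big] d\mu
   \, = \, \int_0^\infty 4 \, \eu^{-4t} \, \E\big( V \psi(X_t) \big) dt .
$$
Write this vector as $a\alpha$ with $a \geq 0$ and $|\alpha| = 1$. In the variable
$u = 1-\eu^{-2t}$, the probability measure $4\eu^{-4t} dt$ becomes $2(1-u) du$. By Jensen's
inequality, Lemma~\ref{lem.bessel} and \eqref{eq.dilation},
$$
a^4 \, \leq \, 2 \int_0^1 \frac{(1-u) \, r^2}{(1+ur)^2} \, du \, = \, 2 \, \theta(r)
   \, \leq \, 4 \delta(f).
$$
The equality is Taylor's formula, since $\theta(0) = \theta'(0) = 0$ and
$\theta''(s) = (1+s)^{-2}$. Theorem~\ref{thm.2} follows. \qed

\section{An alternate proof, without the covariance condition} \label{sec.4}

We turn to Theorem~\ref{thm.3}. The measure $\mu$ is still centered, so that $\E(V) = 0$, but
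$\Gamma$ is now arbitrary. By \eqref{eq.stein},
$\DD(\mu,\gamma) \leq \E(|V|) = \int_{\R^n} |\nabla f| \, d\gamma$, which is the second inequality
of the theorem. To bound $\E(|V|)$, we compare $V$ with
$$
V_t \, = \, \E\big( V \, | \, X_t \big) \, = \, \frac{P_t(\nabla f)}{P_t f} \, (X_t), \quad t > 0,
$$
where the formula comes from the symmetry of $P_t$ with respect to $\gamma$. The deficit controls
$V - V_t$, and the centering makes $V_t$ small for large $t$.

The first of these facts is known. It is the case of a Gaussian summand in an inequality of
T.~Courtade \cite{C16}, and it also follows from the martingale formula for the deficit in
\cite{ELS20}. We give a direct proof.

\begin{lemma} \label{lem.close}
For every $t > 0$, $\E(|V - V_t|^2) \leq 2 \, \eu^{2t} \delta(f)$.
\end{lemma}

\begin{proof}
For fixed $x$, apply \eqref{eq.logsob} to the probability density
$y \mapsto f(\eu^{-t}x + \sqrt{1-\eu^{-2t}} \, y)/P_tf(x)$. Integrating the result against
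$P_t f(x) \, d\gamma(x)$ gives
$$
\HH(f) - \HH(P_t f) \, \leq \, \frac{1-\eu^{-2t}}{2} \, \II(f).
$$
By \eqref{eq.logsob} again and $\nabla P_t f = \eu^{-t} P_t(\nabla f)$, we have
$\HH(P_t f) \leq \frac12 \eu^{-2t} \, \E(|V_t|^2)$. Adding the two inequalities,
$2 \, \eu^{2t} \delta(f) \geq \E(|V|^2) - \E(|V_t|^2) = \E(|V-V_t|^2)$.
\end{proof}

The second fact takes the place of the qualitative Lemma~9 of \cite{LNP17}. Working in
${\rm L}^1$ rather than ${\rm L}^2$ makes an explicit rate possible.

\begin{lemma} \label{lem.small}
For every $t > 0$, $\E(|V_t|) \leq \lambda_t \, (1+\II(f))$.
\end{lemma}

\begin{proof}
Choose a measurable map $\chi : \R^n \to \R^n$ with $|\chi| \leq 1$ and
$\chi(X_t) \cdot V_t = |V_t|$. Let $g = P_t\chi - \int_{\R^n} \chi \, d\gamma$, a bounded smooth
map with bounded derivatives, and let $m$ be its norm in ${\rm L}^2(\mu)$. Since $\E(V) = 0$,
$$
\E\big(|V_t|\big) \, = \, \E\big( V \cdot \chi(X_t) \big) \, = \, \E\big( V \cdot g(X) \big)
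   \, \leq \, m \sqrt{\II(f)} .
$$
The bound \eqref{eq.gradient} also holds for bounded measurable functions. Summing it over the
coordinates of $\chi$ gives $|\nabla g| \leq \lambda_t$, and hence
$|\nabla P_s g| \leq \eu^{-s} \lambda_t$ for $s \geq 0$. As $g$ has mean zero under $\gamma$,
$g = -\int_0^\infty {\rm L} P_s g \, ds$ where ${\rm L} = \Delta - x \cdot \nabla$ is the
generator of the semigroup. Integrating by parts in each coordinate of $g$,
\begin{align*}
m^2 \, = \, \int_{\R^n} g \cdot (fg) \, d\gamma
 & \, = \, \int_0^\infty \! \int_{\R^n} \nabla P_s g \cdot \nabla(fg) \, d\gamma \, ds \\
 & \, \leq \, \lambda_t \int_{\R^n} \big[ f |\nabla g| + |g| \, |\nabla f| \big] d\gamma
   \, \leq \, \lambda_t^2 + \lambda_t \, m \sqrt{\II(f)} .
\end{align*}
The last term is at most $\frac12 m^2 + \frac12 \lambda_t^2 \, \II(f)$. Therefore
$m^2 \leq \lambda_t^2 (2+\II(f))$, and $m \sqrt{\II(f)} \leq \lambda_t (1+\II(f))$.
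\end{proof}

To conclude, put $a = \E(|V|)$, which we may assume positive, and $K = 1+\II(f)$. By the two
lemmas, for every $t>0$,
$$
a \, \leq \, \eu^t \sqrt{2\delta(f)} + \lambda_t K .
$$
Choose $t$ such that $\lambda_t K = \frac a2$, that is $\eu^{2t} = 1 + 4K^2/a^2$. Then
$a^2 \leq 8 \, \eu^{2t} \delta(f)$. Since $a^2 \leq \II(f) \leq \frac14 K^2$, we obtain
$$
a^4 \, \leq \, 8 \, (a^2 + 4K^2) \, \delta(f) \, \leq \, 34 \, K^2 \, \delta(f).
$$
This proves Theorem~\ref{thm.3}. \qed

\end{document}
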